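\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Aut}{Aut}

\title[Homogeneous operators beyond the Cowen-Douglas class]{Homogeneous contractions and homogeneous tuples\\ beyond the Cowen-Douglas class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two classification theorems for homogeneous operators, neither of which assumes the Cowen-Douglas condition. The first covers all irreducible homogeneous contractions, and more generally all completely non-unitary contractions with an associated representation. They are given by triangular contractions subject to one explicit linear relation. This solves a problem of Bagchi, Hazra and Misra. The second covers all homogeneous tuples over the unit ball of $\mathbb C^n$ whose associated representation has finite length. In particular, each of these is similar to a direct sum of tuples from three explicit families.
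\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

A commuting tuple $T=(T_1,\dots,T_n)$ of bounded operators on a separable Hilbert space is called \emph{homogeneous} over the unit ball $\mathbb B\subset\mathbb C^n$ if its Taylor spectrum lies in $\overline{\mathbb B}$ and $g(T)$ is unitarily equivalent to $T$ for each $g\in\Aut(\mathbb B)$. Let $G$ be the universal cover of $\Aut(\mathbb B)$. A unitary representation $\pi$ of $G$, scalar on the center, is \emph{associated} with $T$ if $\pi(g)^{-1}T_j\pi(g)=g(T)_j$ for all $g$ and $j$. An irreducible homogeneous tuple has exactly one associated representation (cf. \cite{MS,BM2}). We say that $(T,\pi)$ is of \emph{finite type} if $\pi$ is a finite direct sum of irreducible representations.

The central problem of the subject is classification. Kor\'anyi and Misra solved it in the Cowen-Douglas class, first for the disc \cite{KM1} and then for the ball \cite{KM2}, where they also proved that every such tuple is similar to a direct sum of basic ones. Their method rests on the holomorphic bundle of joint eigenvectors. In the absence of this bundle, classifications are available for normal tuples \cite{MNV} and, when $n=1$, for scalar weighted shifts \cite{BM2} and bilateral shifts with $2\times2$ blocks \cite{Ko,Ha}.

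A second approach, begun by Clark and Misra \cite{CM} and continued in \cite{BM1,Ke}, studies homogeneous contractions through their characteristic functions. Bagchi, Hazra and Misra \cite{BHM} showed that these functions are built from two representations $\sigma,\sigma'$ and one operator $C$. They reduced the classification to the following problem, which they left open: determine the Banach space $V(\sigma,\sigma')$ of those $C$ for which the resulting function is holomorphic, and find the pure contractions in it.

Our first main result, Theorem \ref{thm:V} together with Theorem \ref{thm:contr}, solves this problem for arbitrary $\sigma$ and $\sigma'$. Infinite multiplicities and continuous spectrum are allowed. An element $C$ of $V(\sigma,\sigma')$ has two limits $C_\pm$ as the weight of the rotation group tends to $\pm\infty$. We show that these limits are triangular, that they are linked by one linear relation, and that they are otherwise free. Apart from the trivial representation, they determine $C$, and $\|C\|=\max\|C_\pm\|$. This gives models and complete unitary invariants for all irreducible homogeneous contractions. These results are in Section 2, after the preparations of Section 1.

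Sections 3 and 4 deal with the ball, and contractivity is no longer assumed. In Section 3 we construct three families of basic tuples on spaces of sections over the sphere. The second main result, Theorem \ref{thm:ball}, describes all pairs of finite type and decides when two of them are unitarily equivalent. It yields Corollary \ref{cor:sim}, the similarity theorem for all tuples of finite type. The homogeneous Cowen-Douglas tuples are of finite type, and they use only part of one of the three families.

The two results have a common source. The operator $C^*$, like the differential operator $\Gamma$ of \cite{KM2}, intertwines two unitary representations restricted to a parabolic subalgebra of $\mathfrak g^{\mathbb C}$. Such maps can be computed without any bundle. We do not treat domains of higher rank, or operators that are neither contractions nor of finite type.

\section{Unitary modules and parabolic maps}

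Let $K\subset G$ be the stabilizer of $0$; it is the universal cover of ${\rm U}(n)$. The action $f\mapsto f\circ g^{-1}$ on holomorphic functions identifies $\mathfrak g^{\mathbb C}\cong\mathfrak{sl}_{n+1}$ with the span of
\[
D_j=\partial_j,\qquad E_{ij}=z_i\partial_j,\qquad R_j=z_j\sum_kz_k\partial_k .
\]
We have $[D_j,R_i]=E_{ij}+\delta_{ij}\sum_kE_{kk}$. A \emph{module} will be a $(\mathfrak g,K)$-module, and a \emph{unitary} module will always have finite length. In a unitary module $D_j^*=R_j$ and $E_{ij}^*=E_{ji}$.

The irreducible representation of $K$ with highest weight $\mu$ will be called the \emph{type} $\ell=(\ell_1>\dots>\ell_n)$, where $\ell_i=\mu_i+\frac{n+1}2-i$. The $\ell_i$ lie in one coset $\Lambda$ of $\mathbb Z$ in $\mathbb R$. Fixing $\Lambda$, as we do, amounts to fixing the character of the center of $G$. The points of $\Lambda+\frac12$ are called \emph{edges}.

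Let $Y=(Y_1,\dots,Y_n)$ be operators on a module which transform under $K$ like $(z_1,\dots,z_n)$. By Pieri's rule $Y=\sum_iY^{(i)}$, where $Y^{(i)}$ takes type $\ell$ to type $\ell+e_i$. We say that this component goes \emph{across} the edge $x=\ell_i+\frac12$. Similarly $D^{(i)}$ takes $\ell$ to $\ell-e_i$ across $x=\ell_i-\frac12$. We write $f(x)Y$ for the tuple whose components across each $x$ are those of $Y$ multiplied by $f(x)$, and we put $Y\cdot D=\sum_jY_jD_j$. The operator $\sum E_{jk}\otimes E_{kj}$ has eigenvalue $\mu_i+1-i$ on the summand of highest weight $\mu+e_i$ in the product of $\mathbb C^n$ with the type $\ell$. Hence
\begin{equation}\label{eq:x}
\sum_jY_jE_{ij}=\big((x-\tfrac n2)Y\big)_i .
\end{equation}

The center of $U(\mathfrak g^{\mathbb C})$ is generated by the coefficients of a polynomial
\[
\chi(u)=u^{n+1}+\Omega u^{n-1}+\cdots .
\]
On the finite dimensional module of highest weight $\nu$, where $\sum\nu_k=0$, its roots are $\gamma_k=\nu_k+\frac n2+1-k$. The types of that module are given by $\gamma_1>\ell_1>\gamma_2>\dots>\ell_n>\gamma_{n+1}$.

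The algebra $U(\mathfrak g^{\mathbb C})^K$ is, as a filtered algebra, the tensor product of the centers of $U(\mathfrak g^{\mathbb C})$ and $U(\mathfrak k^{\mathbb C})$ \cite{Kn}. By \cite{LM} this has two consequences. If $\chi$ acts by scalars, the submodule generated by one copy of a type contains that type only once. Also, an irreducible module is determined by $\chi$ and any one of its types.

The next lemma is a form of the Gelfand-Tsetlin formulas (cf. \cite{Mo}). We put $\Delta_i=\prod_{k\ne i}(\ell_i-\ell_k)$.

\begin{lem}\label{lem:GT}
In any module, on the vectors of type $\ell$,
\[
\Delta_i\,R^{(i)}\cdot D^{(i)}=\chi(\ell_i-\tfrac12),\qquad \Delta_i\,D^{(i)}\cdot R^{(i)}=\chi(\ell_i+\tfrac12).
\]
\end{lem}

\begin{proof}
By \eqref{eq:x}, $\sum_i\ell_i^rR^{(i)}\cdot D^{(i)}$ is the action of an element of $U(\mathfrak g^{\mathbb C})^K$ of order at most $r+2$. Solving these equations for $0\le r<n$, we express $\Delta_iR^{(i)}\cdot D^{(i)}$ as a universal polynomial in $\ell$ and $\gamma$, of degree at most $n+1$ and symmetric in $\gamma$. These $n$ polynomials are permuted along with the $\ell_i$. The finite dimensional modules show that the $i$-th one vanishes when $\ell_i-\frac12=\gamma_{i+1}$. So it equals $\kappa\chi(\ell_i-\frac12)$ with a constant $\kappa$. In the same way the second expression is $\kappa'\chi(\ell_i+\frac12)$. The identity $D\cdot R-R\cdot D=(n+1)\sum\ell_i$ gives $\kappa=\kappa'=1$.
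\end{proof}

Consider an irreducible unitary module. Those roots of $\chi$ which are edges cut $\Lambda$ into intervals, which we call \emph{cells}. By the lemma and $R=D^*$, the components of $R$ and $D$ vanish across these roots and are non-zero across all other edges. Two coordinates of a type cannot lie in the same cell, since they could then be moved until they coincide. So the set of types is a \emph{box} $X=I_1\times\dots\times I_n$, where $I_1>\dots>I_n$ are distinct cells (cf. \cite{Kr}). An edge between two points of one $I_i$ is an \emph{inner edge} of $X$. An edge bounding some $I_i$ is a \emph{wall} of $X$.

A linear map between modules will be called \emph{parabolic} if it commutes with $K$ and with $D_1,\dots,D_n$.

\begin{lem}\label{lem:bdd}
The parabolic maps between two irreducible unitary modules form a space of dimension at most one. Every parabolic map between unitary modules is bounded.
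\end{lem}

\begin{proof}
It suffices to consider irreducible modules. Let their polynomials be $\chi,\chi'$ and their boxes $X,X'$. A parabolic map $Q$ vanishes on the types outside $X\cap X'$. On a type $\ell\in X\cap X'$ it is a multiple of an isometry, of norm $q(\ell)$, say. Suppose that $\ell+e_i$ is also in $X\cap X'$, and let $f$ be of that type. Summing $\|D_j^{(i)}Qf\|^2=\|QD_j^{(i)}f\|^2$ over $j$, we get from Lemma \ref{lem:GT}
\[
q(\ell+e_i)^2=\frac{\chi(x)}{\chi'(x)}\,q(\ell)^2,\qquad x=\ell_i+\tfrac12,
\]
where $\chi(x)\chi'(x)\neq0$. The set $X\cap X'$ is a product of intervals, so $Q$ is determined by its restriction to one type. Neither polynomial has a term in $u^n$. Hence $\chi(x)/\chi'(x)=1+O(x^{-2})$, and $q$ is bounded.
\end{proof}

\section{The main results about contractions}

In this section $n=1$. The types are the weights of $E_{11}$, and $\chi(u)=u^2+\Omega$. Let $\delta$ be the distance from $0$ to the set of edges. We recall the irreducible unitary representations with weights in $\Lambda$ \cite{Pu}. For each $\omega>-\delta^2$ there is one having all the weights and $\Omega=\omega$. For each $k\in\Lambda$ there is one with $\Omega=-(|k|-\frac12)^2$. Its weights are $\ell\ge k$ if $k>0$ and $\ell\le k$ if $k<0$, and it is trivial if $k=0$. There are no others.

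By direct integral theory, a unitary representation $\sigma$ with weights in $\Lambda$ therefore amounts to the following \emph{spectral data}: a Hilbert space $F$ with a self-adjoint operator $\Omega$ whose spectral measure is carried by $(-\delta^2,\infty)$, and Hilbert spaces $F_k$, $k\in\Lambda$. We let $\Omega$ act on $F_k$ as $-(|k|-\frac12)^2$. The weight spaces of $\sigma$ are
\[
H_\ell=F\oplus\bigoplus_{0<k\le\ell}F_k\quad(\ell>0),\qquad H_\ell=F\oplus\bigoplus_{\ell\le k<0}F_k\quad(\ell<0),
\]
and $H_0=F\oplus F_0$. (Everything with index $0$ is omitted if $0\notin\Lambda$.) Across the edge $x$, both $R$ and $D$ act as
\[
r_x=(x^2+\Omega)^{1/2}
\]
on the summands common to $H_{x\pm1/2}$, and as zero on the others. For $\pm\ell>0$ we regard $H_\ell$ as a subspace of
\[
H_\pm=F\oplus\bigoplus_{\pm k>0}F_k .
\]

Let $\sigma'$ be a second representation with weights in $\Lambda$; its data will carry primes. A bounded operator $C$ intertwining $\sigma|_K$ with $\sigma'|_K$ is a bounded family of operators $C(\ell):H_\ell\to H'_\ell$. It defines a function on the disc by
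\begin{equation}\label{eq:theta}
\theta(g\cdot0)=\sigma'(g)\,C\,\sigma(g)^{-1}.
\end{equation}
As in \cite{BHM}, $V(\sigma,\sigma')$ denotes the space of those $C$ for which $\theta$ is holomorphic.

\begin{lem}\label{lem:hol}
Suppose that $\Omega$ and $\Omega'$ are bounded on the spaces of $\sigma$ and $\sigma'$. Then $C\in V(\sigma,\sigma')$ if and only if $CR=RC$ on the $K$-finite vectors. In that case $\frac{d\theta}{dz}(0)=CD-DC$.
\end{lem}

\begin{proof}
For smooth vectors $f,f'$ the function $\phi(z)=\langle\theta(z)f,f'\rangle$ is smooth. On smooth functions $R$ acts as $z^2\partial-\bar\partial$ and $D$ as $\partial-\bar z^2\bar\partial$. Differentiating \eqref{eq:theta} we find
\[
\bar\partial\phi(0)=\langle Cf,Df'\rangle-\langle CRf,f'\rangle,\qquad
\partial\phi(0)=\langle CDf,f'\rangle-\langle Cf,Rf'\rangle .
\]
The set of all these $\phi$ is invariant under $G$. So $\theta$ is holomorphic exactly when $\bar\partial\phi(0)=0$ for all $f,f'$. Under our hypothesis the $K$-finite vectors are smooth, and they are dense among the smooth vectors.
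\end{proof}

We shall need the functions
\begin{align*}
h_\ell(\omega)&=\big(\Gamma(\ell+\tfrac12+i\sqrt\omega)\,\Gamma(\ell+\tfrac12-i\sqrt\omega)\big)^{1/2},\\
c(\omega)&=\big(\cosh2\pi\sqrt\omega+\cos2\pi\ell\big)^{1/2}.
\end{align*}
The second does not depend on the choice of $\ell\in\Lambda$. Both are finite and positive for $\omega>-\delta^2$, and so is $h_\ell$ at $-(k-\frac12)^2$ for $0<k\le\ell$. The functional equations of the Gamma function and Stirling's formula give
\begin{equation}\label{eq:h}
h_{x+1/2}=(x^2+\omega)^{1/2}h_{x-1/2},\qquad h_\ell h_{-\ell}=\frac{\pi\sqrt2}{c},\qquad \lim_{\ell\to+\infty}\frac{h_\ell(\omega)}{h_\ell(0)}=1,
\end{equation}
the limit being uniform on bounded sets.

We extend $C(\ell)$ by zero to $H_\pm$ when $\pm\ell>0$, and write $C_0$ for the matrix entry $F_0\to F_0'$ of $C(0)$. A superscript $\circ$ denotes the entry $F\to F'$ of an operator.

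\begin{thm}\label{thm:V}
Let $\sigma,\sigma'$ be any unitary representations with weights in $\Lambda$. For $C\in V(\sigma,\sigma')$ the weak limits $C_\pm=\lim_{\ell\to\pm\infty}C(\ell)$ exist. The map $C\mapsto(C_+,C_-,C_0)$ is a bijection of $V(\sigma,\sigma')$ onto the set of triples of bounded operators $C_\pm:H_\pm\to H'_\pm$, $C_0:F_0\to F_0'$ satisfying
\begin{enumerate}
\item[(a)] $C_+F\subseteq F'$, and $C_+H_\ell\subseteq H'_\ell$ for $\ell>0$;
\item[(b)] $C_-^*F'\subseteq F$, and $C_-^*H'_\ell\subseteq H_\ell$ for $\ell<0$;
\item[(c)] $C_+^\circ\,c(\Omega)\subseteq c(\Omega')\,C_-^\circ$.
\end{enumerate}
Moreover,
\begin{equation}\label{eq:norm}
\|C\|=\max\{\|C_+\|,\|C_-\|,\|C_0\|\}.
\end{equation}
\end{thm}

\begin{proof}
Let $P_t$ be the projection onto the subrepresentation given by the $F_k$ with $|k|\le t$ and by the spectral subspace of $F$ for $[-\delta^2+1/t,\,t]$. Suppose first that $P_t=I$ and $P'_t=I$ for some $t$. Then $r_x$ is boundedly invertible on each summand common to $H_{x\pm1/2}$.

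We solve $CR=RC$ one matrix entry at a time. Take a summand of $\sigma$ whose weights form the interval $J$, and a summand of $\sigma'$ whose weights form $J'$. Inside $J\cap J'$ the equation for the corresponding entry is the reversible recursion
\begin{equation}\label{eq:rec}
C(x+\tfrac12)\,r_x=r'_x\,C(x-\tfrac12).
\end{equation}
If $\sup J<\sup J'$, the equation also says that the entry vanishes at the top of $J\cap J'$. If $\inf J<\inf J'$, it says that the entry vanishes at the bottom. In either case the entry is identically zero. There are no other conditions. So the entries which can be non-zero are $F_0\to F'_0$, $F\to F'$, and
\[
F_k\to F',\quad F_k\to F'_j\quad(0<j\le k);\qquad F\to F'_j,\quad F_k\to F'_j\quad(j\le k<0).
\]
This is the pattern expressed by (a) and (b).

By \eqref{eq:h}, the general solution of \eqref{eq:rec} is
\begin{equation}\label{eq:inverse}
C(\ell)=h_\ell(\Omega')\,C_+\,h_\ell(\Omega)^{-1}\quad\text{or}\quad C(\ell)=h_{-\ell}(\Omega')^{-1}\,C_-\,h_{-\ell}(\Omega),
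\end{equation}
according as $J\cap J'$ is unbounded above or below. Here the entry of $C_\pm$ is an arbitrary bounded operator, and it is the norm limit of the entry of $C(\ell)$. In particular every solution is bounded. Both formulas apply only to the entry $F\to F'$. By the second identity in \eqref{eq:h} they agree exactly when (c) holds. This proves that the map is a bijection.

The trivial representations split off, so in proving \eqref{eq:norm} we may assume $F_0=F_0'=0$. Let $f\in H_\ell$ and $f'\in H'_\ell$ be unit vectors. The function $\langle\theta(z)f,f'\rangle$ is holomorphic and invariant under rotations. Hence it is constant:
\[
\langle C(\ell)f,f'\rangle=\langle C\sigma(g)^{-1}f,\sigma'(g)^{-1}f'\rangle\qquad(g\in G).
\]
Let $g$ tend to infinity along a hyperbolic one-parameter subgroup. In the direct integral, the component of $\sigma(g)^{-1}f$ in a fixed $H_k$ is obtained by multiplying $f$ by matrix coefficients of non-trivial irreducible representations. These are bounded by $1$ and tend to $0$ \cite{HM}. By dominated convergence that component tends to $0$ in norm. Since $C$ preserves weights,
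\[
|\langle C(\ell)f,f'\rangle|\le\limsup_{|k|\to\infty}\|C(k)\|=\max\|C_\pm\|.
\]
Thus $\|C\|\le\max\|C_\pm\|$, and the opposite inequality is clear.

In the general case $P_t$ and $P'_t$ increase to the identity. A bounded pointwise weak limit of holomorphic functions is holomorphic. So the elements $C$ of $V(\sigma,\sigma')$ correspond to the bounded compatible families $P'_tCP_t$ in the spaces just described, and $\|C\|=\sup_t\|P'_tCP_t\|$. The same holds for triples. Indeed (a) and (b) state that certain entries vanish, and (c) is equivalent to its truncations because $c(\Omega')$ is closed. The bijections already found commute with truncation. The theorem follows.
\end{proof}

Formula \eqref{eq:inverse}, read entrywise and after truncation, recovers $C$ from the triple.

A contraction $C$ is \emph{pure} if $\|Cf\|<\|f\|$ for all $f\ne0$. We use the following theorem of \cite{BHM}, with projective representations lifted to $G$. A completely non-unitary contraction has an associated representation if and only if its characteristic function coincides with a function \eqref{eq:theta}, for some $\Lambda,\sigma,\sigma'$ and some pure contraction $C\in V(\sigma,\sigma')$. Every such function is a characteristic function.

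\begin{defn}
A \emph{datum} consists of a coset $\Lambda$, two sets of spectral data $(F,\Omega,F_k)$ and $(F',\Omega',F'_k)$, and contractions $C_+,C_-,C_0$ satisfying (a), (b), (c) and
\begin{enumerate}
\item[(d)] each diagonal entry $F_k\to F_k'$ is pure, and no non-zero subspace of $F$ reducing $\Omega$ is mapped by $C_+^\circ$ isometrically and so as to intertwine $\Omega$ with $\Omega'$.
\end{enumerate}
Two data are \emph{equivalent} if they have the same $\Lambda$ and are carried into each other by unitary maps of the spaces $F,F',F_k,F'_k$. Direct sums of data are defined in the obvious way. The \emph{contraction of a datum} is the Sz.-Nagy--Foias model operator \cite{SF} of the function $\theta$ given by \eqref{eq:inverse} and \eqref{eq:theta}.
\end{defn}

\begin{thm}\label{thm:contr}
The pure contractions in $V(\sigma,\sigma')$ correspond exactly to the triples of contractions satisfying {\rm(a)--(d)}. Up to unitary equivalence, the completely non-unitary contractions having an associated representation are exactly the contractions of data. Every irreducible homogeneous contraction is the contraction of a datum, and the equivalence class of this datum is a complete unitary invariant.
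\end{thm}

\begin{proof}
By \eqref{eq:norm}, $C$ is a contraction exactly when $C_+,C_-,C_0$ are. Assume this, and let $W=\ker(I-C^*C)$. For $f\in W$ the function $\langle\theta(z)f,Cf\rangle$ attains its maximum modulus $\|f\|^2$ at $0$. So $\theta(z)f=Cf$, that is, $C\sigma(g)f=\sigma'(g)Cf$. Thus $W$ is a subrepresentation, and $C|_W$ is an isometry intertwining $G$. Such a map is induced by isometries of the spectral data, so (d) fails if $W\ne0$.

Conversely, suppose that (d) fails on some subspace of $F_k$ or of $F$. On that subspace the factors $h_{\pm\ell}$ in the corresponding entry of \eqref{eq:inverse} cancel. The entry of $C(\ell)$ is then isometric there, and $C$ is not pure. This proves the first statement, and the second follows from the theorem quoted above.

An irreducible homogeneous contraction $T$ has an associated representation. It is completely non-unitary, since a scalar of modulus one is not homogeneous. So it comes from a datum. Equivalent data clearly give equivalent contractions.

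For uniqueness, let $\mathcal M$ be the von Neumann algebra of all $v\oplus v'$ which, together with their adjoints, satisfy $v'\theta(z)=\theta(z)v$ for all $z$. A non-trivial projection in $\mathcal M$ is a non-trivial direct decomposition of $\theta$. Hence $T$ is irreducible if and only if $\mathcal M$ consists of scalars. A second datum for $T$ gives a function coinciding with $\theta$. After a unitary identification it gives $\theta$ itself, with representations $\tau,\tau'$, say. Then $\tau(g)^{-1}\sigma(g)\oplus\tau'(g)^{-1}\sigma'(g)$ is in $\mathcal M$. So $\tau\oplus\tau'$ is $\sigma\oplus\sigma'$ multiplied by a character of $G$, which must be trivial. Since also $C=\theta(0)$, the two data are equivalent.
\end{proof}

When $\Omega$ and $\Omega'$ are bounded we can also recognize irreducibility from the datum. The constant characteristic functions, excluded below, are treated in \cite{BM1}.

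\begin{prop}\label{prop:irr}
Suppose that $\Omega$ and $\Omega'$ are bounded on the spaces of $\sigma$ and $\sigma'$, and that $\theta$ is not constant. Then the contraction of the datum is irreducible if and only if the datum is not a non-trivial direct sum.
\end{prop}

\begin{proof}
The group $G$ acts on $\mathcal M$ by conjugation with $\sigma\oplus\sigma'$, and the fixed projections are the decompositions of the datum. So we must show that $\mathcal M$ consists of scalars if its fixed algebra does.

Put $Y=\frac{d\theta}{dz}(0)$. By \eqref{eq:theta} and our hypothesis, $Y\ne0$. For large $|x|$, Lemma \ref{lem:hol} and \eqref{eq:rec} show that the component of $Y$ across $x$ is
\[
(r'_x)^{-1}\big(C(x+\tfrac12)\Omega-\Omega'C(x+\tfrac12)\big)=O(|x|^{-1}).
\]
So $Y^*Y\oplus0$ has a non-zero spectral projection $q$ involving only finitely many weights. It commutes with $K$ and $\mathcal M$. Let $e$ be its central support. The map $v\mapsto vq$ is injective and $K$-equivariant on $\mathcal Me$, so $K$ has only finitely many weights on $\mathcal Me$. A central element of $\mathcal Me$ of non-zero weight is then nilpotent, hence zero. Thus $K$ fixes the center of $\mathcal Me$.

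For $g\notin K$ close to the identity, the projection $e\,g(e)$ is non-zero and is fixed by $K$ and by $gKg^{-1}$. These groups generate $G$, so $e=I$. Now $R$ and $D$ act nilpotently on the smooth elements of $\mathcal M$, and these elements therefore lie in finite dimensional $G$-invariant subspaces. Bounded finite dimensional representations of $G$ are trivial, and the smooth elements are weakly dense. So $G$ fixes all of $\mathcal M$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item Up to multiplicity, Theorem \ref{thm:contr} accounts for every homogeneous contraction. The unitary part is invariant under rotations, so it is a multiple of the bilateral shift. For the completely non-unitary part $T$, measurable selection gives $T\otimes I_{\ell^2}\cong\int^\oplus_{\Aut(\mathbb B)}g(T)\,dg$. Left translation is associated with this operator.

\item Let $\Omega$ and $\Omega'$ be diagonal matrices whose eigenvalues $\omega_j,\omega'_i>-\delta^2$ are all distinct, and let all $F_k,F'_k$ be zero. A datum is then simply a matrix $(t_{ij})$ such that both $(t_{ij})$ and $\big(c(\omega_i')t_{ij}/c(\omega_j)\big)$ are contractions. If no $t_{ij}$ vanishes, it gives an irreducible homogeneous contraction $T$. This $T$ determines the matrix up to multiplication by diagonal unitaries.

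\item Already for a $1\times1$ matrix and $0<\|C\|<1$, this $T$ is a block shift with infinite dimensional blocks. Indeed $C$ is invertible, so $\theta^{-1}$ is bounded and $T$ is similar to a unitary \cite{SF}. The weight spaces of the associated representation are mapped onto one another by $T$. If they were finite dimensional, the products of the moduli of the determinants of these maps would be bounded below, and $I-T^*T$ would be of trace class. But its non-zero part is equivalent to $I-C^*C$.
\end{enumerate}
\end{rem}

\section{Hilbert spaces of sections over the sphere}

Now $n$ is arbitrary. A \emph{covariant module} is a module $M$ with commuting linear maps $T_1,\dots,T_n$ such that
\begin{equation}\label{eq:cov}
[D_i,T_j]=\delta_{ij},\qquad[E_{ij},T_k]=\delta_{jk}T_i,\qquad[R_i,T_j]=T_iT_j .
\end{equation}
In short, $[\xi,T_j]=(\xi z_j)(T)$ for all $\xi\in\mathfrak g^{\mathbb C}$.

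\begin{lem}\label{lem:int}
The $K$-finite vectors of a pair of finite type form a unitary covariant module. Conversely, a unitary covariant module on which the $T_j$ are bounded comes from a pair of finite type.
\end{lem}

\begin{proof}
The map $g\mapsto\pi(g)T_j\pi(g)^{-1}=g^{-1}(T)_j$ is smooth in norm, and $K$ acts linearly on $\mathbb B$. So $T_j$ preserves the $K$-finite vectors, and differentiation gives \eqref{eq:cov}.

For the converse, let $\xi\in\mathfrak g$ and $T(t)=\pi(\exp t\xi)\,T\,\pi(\exp t\xi)^{-1}$. The $K$-finite vectors are a core for the generator, so \eqref{eq:cov} gives $T(t)_j=T_j+\int_0^t(\xi z_j)(T(s))\,ds$. By local uniqueness for this equation, $\pi(g)T\pi(g)^{-1}=g^{-1}(T)$ for $g$ near the identity. The Taylor spectrum is thus a compact subset of $\mathbb C^n$ invariant under the action of $G$ on projective space. The complement of $\overline{\mathbb B}$ in projective space is a single orbit, and it contains the points at infinity. So the spectrum lies in $\overline{\mathbb B}$, and the identity extends to all of $G$.
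\end{proof}

On a covariant module we define
\begin{gather*}
L_{ij}=E_{ij}-T_iD_j,\qquad A=\tfrac n2-\sum_kL_{kk},\\
R_i^0=\sum_jT_jE_{ij}+T_i\sum_kL_{kk},\qquad B_i=R_i-R_i^0 .
\end{gather*}
It is immediate from \eqref{eq:cov} that $L_{ij}$ and $B_i$ commute with all $T_k$ and $D_k$. The $L_{ij}$ satisfy the relations of $\mathfrak{gl}_n$, and
\begin{equation}\label{eq:LB}
[L_{ij},B_k]=\delta_{jk}B_i,\qquad[A,B_k]=-B_k,\qquad R^0=(x-A)T,
\end{equation}
the last by \eqref{eq:x}. This separation of variables is familiar from localization on flag manifolds \cite{BB}. The pair $(L,B)$ takes the place of the inducing representation in \cite{KM2}, but it need not act locally finitely.

Let $p(u)$ be the polynomial, with coefficients in the center of $U(\mathfrak{gl}_n)$, whose value on the module $V_\tau$ of highest weight $\tau$ is $\prod_i(u-\tau_i-\frac n2+i)$. We let it act through the $L_{ij}$, so that $p(u)=u^n+Au^{n-1}+\cdots$.

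\begin{lem}\label{lem:sep}
{\rm(i)} Replacing $R$ by $R^0$ gives a covariant module $M^0$ with $B=0$. The covariant modules with a given $M^0$ correspond to the commuting tuples $B$ which commute with $T$ and $D$ and transform under $K$ like $T$.

{\rm(ii)} If $B=0$, then $\chi(u)=(u-A)p(u)$, and on the type $\ell$
\begin{equation}\label{eq:p}
\Delta_i\,T^{(i)}\cdot D^{(i)}=p(\ell_i-\tfrac12),\qquad\Delta_i\,D^{(i)}\cdot T^{(i)}=p(\ell_i+\tfrac12).
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal W$ be the tensor product of the Weyl algebra on $T,D$ with the enveloping algebra of the $L_{ij}$. The spaces of $V_\tau$-valued polynomials separate the elements of $\mathcal W$. On these spaces $D,E,R^0$ give the usual multiplier representations of $\mathfrak g^{\mathbb C}$. So they satisfy the relations of $\mathfrak g^{\mathbb C}$ and \eqref{eq:cov} in $\mathcal W$. Since $[R^0_i,B_j]=T_iB_j+T_jB_i$ is symmetric, $[R_i,R_j]=[B_i,B_j]$. This proves (i).

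On the $V_\tau$-valued polynomials a parabolic endomorphism is determined by its action on the constants, so $\chi$ acts by scalars. Lemma \ref{lem:GT}, applied to the constants, shows that $p$ divides $\chi$. The remaining root is $A$, because the roots add up to zero. Hence $\chi=(u-A)p$ in $\mathcal W$.

Lemma \ref{lem:GT} and \eqref{eq:LB} now give each identity in \eqref{eq:p} multiplied by $x-A$, where $x$ is the edge concerned. Replace $L_{ij}$ by $L_{ij}+s\delta_{ij}$ with $s\in\mathbb R$. This changes the factor to $x-A+(n+1)s$ and leaves both sides of \eqref{eq:p} unchanged. So the factor can be cancelled.
\end{proof}

Suppose that $M$ has finite length. As $A$ commutes with $K$, the space $M$ is the sum of the generalized eigenspaces $M_a$ of $A$. We order $\mathbb C$ lexicographically, real parts first. By \eqref{eq:LB}, the spaces
\begin{equation}\label{eq:filt}
M_{\le a}=\bigoplus_{a'\le a}M_{a'}
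\end{equation}
form a finite chain of submodules, and the sum of its successive quotients is $M^0$. Consequently $M^0$ is unitarizable if $M$ is. If $M$ is irreducible under $\mathfrak g$, then $B=0$ and $A$ is a scalar.

Let $m=(m_1>\dots>m_{n-1})$ be edges, and put
\[
X_m=\{\ell:\ \ell_1>m_1>\ell_2>\dots>m_{n-1}>\ell_n\},\qquad a_m=-\tfrac12\sum_km_k .
\]
By the branching rule there is an irreducible $K$-homogeneous Hermitian bundle over the sphere whose space $\mathcal L_m$ of $L^2$ sections has exactly the types in $X_m$, each once. Let $Z_j$ be multiplication by $z_j$ on $\mathcal L_m$. The next lemma is a convenient form of the known formulas for the principal series (cf. \cite{Kr,BOO}).

\begin{lem}\label{lem:ps}
Let $a,b\in\mathbb C$ and $a+b=2a_m$. On the $K$-finite vectors of $\mathcal L_m$, the formulas
\[
T=Z,\qquad R=(x-a)Z,\qquad D=(x-b)Z^*
\]
define a covariant module $I(m,a)$. It has $B=0$, $A=a$ and $\chi(u)=(u-a)(u-b)\prod_k(u-m_k)$.
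\end{lem}

\begin{proof}
The unitary principal series representations on $\mathcal L_m$ are associated with $Z$. For them the roots of $\chi$ are the $m_k$ and $a_m\pm i\nu$, with $\nu\in\mathbb R$. For $\nu\ne0$ they are irreducible by Lemma \ref{lem:GT}, so $B=0$ and $A$ is a scalar $a$. By \eqref{eq:p} the $m_k$ are roots of $p$. So $a=a_m\pm i\nu$ and $b=\bar a$. The formulas now follow from \eqref{eq:LB} and $D=R^*$. All our assertions are polynomial identities in $a$, and we have verified them for infinitely many values.
\end{proof}

\begin{defn}\label{def:basic}
The following tuples are called \emph{basic}. In each case $a+b=2a_m$.
\begin{enumerate}
\item[(P)] Here $b=\bar a$, and $T=Z$ on $\mathcal L_m$.
\item[(W)] Here $a,b$ are real. Either $a\ne b$ and $X=X_m$, or $b$ is an inner edge of $X_m$ and $X$ is one of the two boxes into which $b$ cuts $X_m$. We require $(x-a)(x-b)>0$ for all inner edges $x$ of $X$. On the sum of the types of $\mathcal L_m$ lying in $X$, with $Z$ compressed to that space,
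\[
T=\Big(\frac{x-b}{x-a}\Big)^{1/2}Z .
\]
\item[(L)] Here $a=b=a_m$ is not an inner edge of $X_m$. On $\mathcal L_m\otimes\mathbb C^2$,
\[
T=\Big(I+\frac{\varepsilon}{x-a}\Big)Z,\qquad\varepsilon=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
\end{enumerate}
\end{defn}

Each of these has the form $w(x)Z$ with $w$ bounded, so it is bounded. Each comes from a unitary covariant module with $B=0$, which we also call basic. For (P) this is $I(m,a)$. For (W) we start with $I(m,a)$ or, since $D$ vanishes across $b$, with its submodule or quotient having the types $X$. For (L) we start with $I(m,a+\varepsilon)$, in which $b$ is replaced by $a-\varepsilon$. We then conjugate by the operator acting on the type $\ell$ as $\prod_is_i(\ell_i)$, where $s_i(x+\frac12)=w(x)s_i(x-\frac12)$. This gives
\[
T=wZ,\qquad R=w\,(x-A)Z,\qquad D=w^{-1}(x+A-2a_m)Z^*,
\]
and in both cases $D=R^*$. By Lemma \ref{lem:int} the basic tuples are homogeneous.

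\begin{prop}\label{prop:basic}
A unitarizable covariant module of finite length with $B=0$ is isomorphic to a direct sum of basic modules.
\end{prop}

\begin{proof}
The operator $A$ and the coefficients of $p$ and $\chi$ commute with $T$ and $\mathfrak g$. So we may assume that $\chi$ is scalar and that $A=a+\eta$ with $\eta$ nilpotent. Then $M=\bigoplus_XV_X\otimes U_X$, where $V_X$ is irreducible with box $X$. The operators $\eta$ and $p(u)$ act on the multiplicity spaces $U_X$. The difference between $p(u)$ and $p_0(u)=\chi(u)/(u-a)$ is nilpotent.

Let $x$ be a wall of $X$. Then $D$ vanishes across $x$ on all of $M$, so \eqref{eq:p} gives $p(x)=0$ on $U_X$. In particular,
\begin{equation}\label{eq:wall}
\text{every wall of $X$ is a root of $\chi(u)/(u-a)$.}
\end{equation}
Let $m_k$ be the lower wall of $I_k$ for $k<n$, and let $b$ be the remaining root of $p_0$. Then either $X=X_m$, or $X$ has the one further wall $b$ and is one of the boxes into which $b$ cuts $X_m$.

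For an inner edge $x$ of $I_i$, Lemma \ref{lem:GT} gives $\chi(x)/\Delta_i>0$. Both $\Delta_i$ and $\prod_k(x-m_k)$ have the sign $(-1)^{i-1}$, so $(x-a)(x-b)>0$. There are infinitely many inner edges. Hence either $b=\bar a$ or both numbers are real. Thus there is a basic module (P) or (W), irreducible under $\mathfrak g$, with these $a$, $\chi$ and $X$. As a module it is isomorphic to $V_X$.

On $U_X$ we have $p(u)=(u-b+\eta)\prod_k(u-m_k)$. Since $(u-A)p(u)$ is scalar, $\eta^2=(b-a)\eta$. So $\eta=0$ if $a\ne b$, and $\eta^2=0$ in any case. If $X\ne X_m$, then $p(b)=0$ gives $\eta=0$ again.

Across every edge $x\ne a$ we have $T=(x-A)^{-1}R$. If $T$ has no non-zero component across $a$, the Jordan form of $\eta$ therefore decomposes $M$ into basic modules. Blocks of size one give (P) or (W), and blocks of size two give (L).

Suppose finally that the part $Y$ of $T$ across $a$ is non-zero. It leads from a box $X_-$ to a different box $X_+$, and $a$ is a wall of both. By \eqref{eq:wall} all roots of $\chi$ are then roots of $p_0$, so there are at most $n+1$ cells. As $X_-\neq X_+$, there are exactly $n+1$. It follows that $X_\pm$ are the two parts of $X_m$, where $m$ now consists of the roots of $p_0$ other than $a$, and that $a=a_m$. Both boxes have $n$ walls, so $\eta=0$ on them. By \eqref{eq:cov}, $Y$ commutes with $D$.

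Consider any tuple $Y'$ from $V_{X_-}$ to $V_{X_+}$ which transforms like $T$ and commutes with $D$. It is supported on the face $\ell_i=a-\frac12$ of $X_-$, and on each type of this face it is unique up to a scalar. For $k\ne i$ we have $D^{(k)}_jY'_l=Y'_lD^{(k)}_j$, and $D^{(k)}$ is non-zero across inner edges. So if $Y'$ vanishes on one type of the face, it vanishes on the neighboring ones, hence on all. The space of such tuples thus has dimension at most one. The module $I(m,a)$ supplies a non-zero element $Y_0$. Hence $Y=Y_0\otimes t$ with a linear map $t:U_{X_-}\to U_{X_+}$. We choose bases in which $t$ is diagonal with entries $0$ and $1$. This decomposes the remaining part of $M$ into copies of $I(m,a)$ and modules (W).
\end{proof}

\section{Homogeneous tuples of finite type}

Let $M^0$ be an orthogonal direct sum of finitely many basic modules. We denote its completion by $\mathcal H^0$, its tuple and representation by $T^0$ and $\pi^0$, and its operator $\Omega$ by $\Omega^0$. Let $\mathcal Q$ be the algebra of parabolic maps of $M^0$ into itself. By Lemma \ref{lem:bdd} it is a finite dimensional algebra of bounded operators. It contains the commutant of $\pi^0$.

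\begin{defn}
An element $N$ of $\mathcal Q$ is a \emph{coupling} if the operators $B_j=[N,T^0_j]$ commute with one another and with $T^0$, if $N=B\cdot D$, and if $\Omega^0+N$ is diagonalizable.
\end{defn}

Apart from diagonalizability, these are linear and quadratic equations in finitely many scalar unknowns. They correspond to the conditions on the parameters $y$ in \cite{KM2}.

For a coupling, $B$ commutes with $D$ and transforms like $T^0$. By Lemma \ref{lem:sep}, $R=R^0+B$ defines a covariant module $M^N$ on the space of $M^0$. Its polynomial $\chi$ is
\begin{equation}\label{eq:chiN}
\chi_N(u)=(u-A)p(u)+[N,p(u)].
\end{equation}
Indeed, the difference of the two sides has degree less than $n$. On the type $\ell$ it vanishes at the $n$ points $\ell_i-\frac12$, by Lemma \ref{lem:GT} and \eqref{eq:p}. Since $[N,A]=N$, the operator $\Omega$ of $M^N$ is $\Omega^0+N$.

For a scalar polynomial $\psi$, let $\Pi^N_\psi\in\mathcal Q$ be the joint spectral projection of the coefficients of $\chi_N$ belonging to the coefficients of $\psi$. Let $M^N_\psi$ be its range. We define
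\[
\Gamma_N=\sum_\psi\Pi^N_\psi\,\Pi^0_\psi .
\]
Splitting a filtration by central characters in this way is a standard device. The point of the next lemma is that here it also works when the characters coincide.

\begin{lem}\label{lem:split}
For every coupling $N$, the operator $\Gamma_N$ is an isomorphism of $(\mathfrak g,K)$-modules from $M^0$ onto $M^N$.
\end{lem}

\begin{proof}
The projection $\Pi_\psi^N$ preserves the chain \eqref{eq:filt} and induces $\Pi^0_\psi$ on its quotients. So $\Gamma_N$ is unipotent, and it is a parabolic bijection of $M^0_\psi$ onto $M^N_\psi$. The number of cells of $\psi$ is $n$, $n+1$ or $n+2$.

Suppose there are $n+1$ cells. Every box then has $n$ walls, so by \eqref{eq:wall} only one eigenvalue $a$ of $A$ occurs on $M^0_\psi$. Hence $M^N_\psi\subseteq M_{\le a}$. The quotient map $M_{\le a}\to M_a$ intertwines the two actions of $\mathfrak g$, and on $M^N_\psi$ it is inverse to $\Gamma_N$.

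Suppose there are $n+2$ cells. The roots of $\psi$ are simple, so by \eqref{eq:wall} a box belonging to the eigenvalue $a$ omits precisely the two cells adjacent to $a$. If one coordinate of a type is moved across a wall, the two omitted cells cease to be adjacent. So the boxes belonging to different $a$ contain no neighboring types. Therefore $M^N_\psi$ is the direct sum of submodules, one for each box, and the preceding argument applies to each of them.

Suppose there are $n$ cells. There is only one box $X_m$, so all composition factors of $M^N_\psi$ are isomorphic to one module $V$. By Lemma \ref{lem:GT}, $\chi_N(m_k)$ vanishes on the vectors of $M^N_\psi$ whose type has $\ell_k=m_k+\frac12$. Its range on $M^N_\psi$ is then a submodule missing a type of $V$, hence is zero. Since $\Omega^0+N$ is diagonalizable, $\chi_N-\psi$ has degree at most $n-2$ on $M^N_\psi$. It vanishes at the $n-1$ points $m_k$, so it is zero. By the facts recalled in Section 1, each copy of a type now generates a copy of $V$. Thus $M^N_\psi$, like $M^0_\psi$, is a multiple of $V$. The parabolic maps of $V$ into itself are scalars by Lemma \ref{lem:bdd}, so $\Gamma_N$ intertwines $\mathfrak g$.
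\end{proof}

\begin{thm}\label{thm:ball}
{\rm(i)} Let $M^0$ be a finite direct sum of basic modules, $N$ a coupling, and $S$ an invertible operator commuting with $\pi^0$. Then $\Gamma_NS$ is bounded and invertible on $\mathcal H^0$, and
\[
T=(\Gamma_NS)^{-1}\,T^0\,(\Gamma_NS)
\]
is a homogeneous tuple with associated representation $\pi^0$.

{\rm(ii)} Every pair $(T,\pi)$ of finite type over $\mathbb B$ is unitarily equivalent to one of these.

{\rm(iii)} The pairs given by $(M^0_1,N_1,S_1)$ and $(M^0_2,N_2,S_2)$ are unitarily equivalent if and only if there is an isomorphism $v:M^0_1\to M^0_2$ of covariant modules such that $vN_1=N_2v$ and $S_2^{-1}vS_1$ is unitary. For irreducible tuples this is also the condition for unitary equivalence of the tuples alone.
\end{thm}

\begin{proof}
(i) The operator $\Gamma_NS$ and its inverse are parabolic, hence bounded by Lemma \ref{lem:bdd}. By Lemma \ref{lem:split}, $\Gamma_NS$ is a module isomorphism of $M^0$ onto $M^N$. So $T$ satisfies \eqref{eq:cov} with respect to $\pi^0$, and Lemma \ref{lem:int} applies.

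(ii) Let $M$ be the covariant module of the pair. Then $M^0$ is unitarizable, and by Proposition \ref{prop:basic} we may identify it with a direct sum of basic modules. Put $N=B\cdot D$. This map is parabolic, and $[N,T_j]=B_j$. The proof of \eqref{eq:chiN} shows that $\Omega^0+N$ is the operator $\Omega$ of $M$, which is diagonalizable by unitarity. So $N$ is a coupling and $M=M^N$.

Pulling back the inner product of $M$ by $\Gamma_N$ gives an invariant inner product on $M^0$. In terms of the standard one it is $\langle S^{-1}\cdot,S^{-1}\cdot\rangle$, with a positive invertible $S$ in the finite dimensional commutant of $\pi^0$. Then $\Gamma_NS$ is the required unitary equivalence.

(iii) A unitary operator $U$ is an equivalence of the pairs exactly when $v=\Gamma_{N_2}S_2\,U\,(\Gamma_{N_1}S_1)^{-1}$ is an isomorphism of the covariant modules $M_1^{N_1}$ and $M_2^{N_2}$. The operators $R^0$, $B$ and $N$ are defined in terms of the covariant structure. So these isomorphisms are precisely the isomorphisms $M_1^0\to M_2^0$ with $vN_1=N_2v$. Any such $v$ satisfies $v\Gamma_{N_1}=\Gamma_{N_2}v$, whence $U=S_2^{-1}vS_1$. The last statement holds because an irreducible tuple determines its associated representation.
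\end{proof}

\begin{cor}\label{cor:sim}
Every homogeneous tuple of finite type over the unit ball of $\mathbb C^n$ is similar to a finite direct sum of the basic tuples of Definition \ref{def:basic}.
\end{cor}

\begin{rem}
\begin{enumerate}
\item The basic tuples of \cite{KM2} are the adjoints of those tuples (W) for which $I_n$ is bounded below. In that setting $\Gamma_N$ plays the part of the differential operator $\Gamma$. For $n\ge2$ there are also cut boxes with both $I_1$ and $I_n$ unbounded. Their representations have neither a highest nor a lowest weight.
\item The proof of (ii) does not use the boundedness of $T$. So on a unitary module, commuting linear maps satisfying \eqref{eq:cov} are automatically bounded, and their Taylor spectrum lies in $\overline{\mathbb B}$.
\item Lemma \ref{lem:bdd} depends on the commutativity of $U(\mathfrak g^{\mathbb C})^K$, which fails for irreducible domains of higher rank. We do not know whether Corollary \ref{cor:sim} has an analogue for all tuples of finite type over such domains.
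\end{enumerate}
\end{rem}

\end{document}
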